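# Hyodo–Kato cohomology of dagger varieties via period sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Colmez and Nizioł that attaches Hyodo–Kato and syntomic cohomologies to a smooth dagger variety and compares the latter with $p$-adic pro-étale cohomology. Hyodo–Kato cohomology is defined on the generic fiber, as a fiber product of arithmetic cohomologies of period sheaves. The comparison theorem then follows from the fundamental exact sequence, and the Hyodo–Kato isomorphism can be checked in a single coordinate chart.

## 1. Introduction

Fix a prime $p$, a perfect field $k$ of characteristic $p$, and a finite totally ramified extension $K$ of $F=W(k)[1/p]$. We write $\overline K$ for an algebraic closure of $K$, $C$ for its completion, $\mathcal G_K$ for its Galois group over $K$, and $F^{\rm nr}$ for its maximal absolutely unramified subfield.

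In [CN2], Colmez and Nizioł express the $p$-adic pro-étale cohomology of a smooth dagger variety over $K$, in a stable range, through Hyodo–Kato and de Rham cohomologies. We reprove their main theorem by a shorter route.

### 1.1. Main results

**Theorem 1.1** ([CN2, Th. 1.1]). *Let $X$ be a smooth dagger variety over $L\in\{K,C\}$. The following exist, functorially in $X$, in the bounded below derived $\infty$-category of locally convex $\mathbf Q_p$-vector spaces.*

1. *Complexes $R\Gamma_{\text{proét}}(X,\mathbf Q_p(r))$, $r\in\mathbf Z$, which for partially proper $X$ compute the pro-étale cohomology of the associated rigid variety $\widehat X$.*
2. *If $L=C$, a complex $R\Gamma_{{\rm rig},\overline K}(X)$ over $\overline K$ and a strict quasi-isomorphism $R\Gamma_{{\rm rig},\overline K}(X)\widehat\otimes^R_{\overline K}C\simeq R\Gamma_{\rm dR}(X)$.*
3. *A dg algebra $R\Gamma_{\rm HK}(X)$ with Frobenius $\varphi$ and monodromy $N$, over $F$ if $L=K$ and over $F^{\rm nr}$ if $L=C$. If $L=C$, also strict quasi-isomorphisms*
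$$\iota_{\rm HK}:R\Gamma_{\rm HK}(X)\widehat\otimes_{F^{\rm nr}}\overline K\xrightarrow{\sim}R\Gamma_{{\rm rig},\overline K}(X),\qquad \iota_{\rm HK}:R\Gamma_{\rm HK}(X)\widehat\otimes^R_{F^{\rm nr}}C\xrightarrow{\sim}R\Gamma_{\rm dR}(X).$$
4. *If $L=K$ and $r\ge0$, a distinguished triangle*
$$R\Gamma_{\rm syn}(X,\mathbf Q_p(r))\to[R\Gamma_{\rm HK}(X)]^{N=0,\varphi=p^r}\xrightarrow{\iota_{\rm HK}}R\Gamma_{\rm dR}(X)/F^r$$
*and a period morphism $\alpha_r:R\Gamma_{\rm syn}(X,\mathbf Q_p(r))\to R\Gamma_{\text{proét}}(X,\mathbf Q_p(r))$ such that $\tau_{\le r}\alpha_r$ is a strict quasi-isomorphism.*

As in [CN2], the completed tensor products are formed locally on $X$. The proof also determines the cone of $\alpha_r$.

**Theorem 1.2.** *In the setting of (4), there is a natural distinguished triangle*
$$R\Gamma_{\rm syn}(X,\mathbf Q_p(r))\xrightarrow{\alpha_r}R\Gamma_{\text{proét}}(X,\mathbf Q_p(r))\to F^rR\Gamma_{\rm dR}(X)[-1].$$

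### 1.2. Proof of Theorem 1.1

In [CN2], Hyodo–Kato and syntomic cohomologies are defined on semistable models and then sheafified. This calls for functorial forms of two Hyodo–Kato isomorphisms, crystalline and overconvergent, and for a proof that they agree. Part (4) then rests on the computation of $p$-adic nearby cycles in [CN1].

We start instead from the generic fiber. For an affinoid $U$ over $K$, the $N=0$ part of our Hyodo–Kato complex is the homotopy fiber product
$$R\Gamma_{\text{proét}}(U,\mathbb B)\times_{\prod_{\mathbf Z}R\Gamma_{\text{proét}}(U,\mathbb B^+_{\rm dR})}\textstyle\prod_{\mathbf Z}R\Gamma_{\rm dR}(U),$$
with one factor for each zero of $t$. These are cohomologies of $U$, not of $U_C$. Functoriality, products, Frobenius and $\iota_{\rm HK}$ are visible in the formula, and Theorem 1.2 for $U$ takes a few lines (Section 3).

It remains to show that an already functorial map is a quasi-isomorphism. This can be done in one semistable chart, with coordinates and arbitrary choices (Section 4). Finally, a dagger affinoid over $C$, embedded in an affine space, has arbitrarily small neighborhoods defined over $\overline K$. This reduces the geometric statements to arithmetic ones (Section 5).

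We quote basic properties of period sheaves, cyclotomic decompletion for the field $K$, the local alterations of Hartl and Temkin, and finiteness of overconvergent de Rham cohomology. We use no result of [CN1] or [CN2], no previously known Hyodo–Kato isomorphism, and no form of the $p$-adic monodromy theorem.

*Remark 1.3.* The closest earlier work is that of Le Bras [LB] and Bosco [Bo2], who apply décalage to the geometric cohomology of $\mathbb B$. Bosco obtains the stable range comparison from the fundamental exact sequence. He then constructs a functorial comparison with the log-crystalline Hyodo–Kato cohomology of [CN3]. Binda, Gallauer and Vezzani [BGV] construct Hyodo–Kato cohomology through rigid analytic motives. Hauck [Hau] recovers (4) for partially proper varieties over $\mathbf Q_p$ from two cartesian squares attached to an analytic stack, and Proposition 3.2 is an elementary counterpart of these squares. To our knowledge, definition (3.1) is new. Borrowed techniques are credited where they occur.

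*Remark 1.4.* Theorem 1.1 is an existence statement, and we prove it with our own constructions. On a semistable chart our complex computes the classical Hyodo–Kato cohomology (Remark 4.8). We do not compare our global functors or our period morphism with those of [CN2].

**Notation and conventions.** Varieties are separated. We write $[A\to B]$ for a mapping fiber. An eigenspace written with brackets is a homotopy eigenspace; without brackets it is a kernel. "Quasi-isomorphism" without "strict" ignores topologies, and $\mathcal C(G,-)$ denotes continuous cochains.

The letter $E$ stands for a finite extension of $K$ in $\overline K$, and $F_E=E\cap F^{\rm nr}$. We write $W=W(k)$, $\sigma$ for its Frobenius, and $\chi$ for the cyclotomic character. We put $\epsilon=(1,\zeta_p,\dots)\in C^\flat$, $\mu=[\epsilon]-1$ and $t=\log[\epsilon]$. An interval is *bounded* if it is relatively compact in $(0,\infty)$.

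## 2. Preliminaries

This section deals with topology once and for all, and lists the facts about period sheaves that we need.

### 2.1. Topology

A map of complexes of locally convex spaces is a strict quasi-isomorphism when the objects $\widetilde H^i=(\operatorname{coim}d_{i-1}\to\ker d_i)$ of its cone vanish. Direct sums and products are exact, so sequential homotopy colimits are telescopes and homotopy limits are totalizations. A quasi-isomorphism of complexes of Fréchet spaces is strict, by the open mapping theorem.

An *ind-Fréchet complex* is a sequence $V_1\to V_2\to\cdots$ of Fréchet complexes, such as $V[u]$ or $V[1/t]$. We apply $\widehat\otimes$ and $\mathcal C(G,-)$ to it level by level.

**Lemma 2.1.** *Let $(V_m)$ be an ind-Fréchet complex whose colimit is acyclic.*

(a) *The homotopy colimit of the $V_m$ is strictly acyclic.*

(b) *If the field of scalars is discretely valued, $\varinjlim A\widehat\otimes V_m$ is acyclic for every Banach space $A$.*

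*Proof.* The space $Z$ of $i$-cocycles of $V_m$ is the union, over $m'\ge m$, of the images of the Fréchet spaces $Z\times_{V^i_{m'}}V^{i-1}_{m'}$. By Baire's theorem and the open mapping theorem, one of these spaces maps openly onto $Z$. Hence $\widetilde H^i(V_m)\to\widetilde H^i(V_{m'})$ is zero. After passing to a subsequence, the shift acts by zero on $\widetilde H^i$ and $\widetilde H^{i+1}$ of $\bigoplus V_m$, which gives (a).

For (b), the functor $A\widehat\otimes-$ takes null families indexed by a basis of $A$. Null families lift through open surjections of Fréchet spaces. ∎

The *fine topology* on a vector space over a complete field is its finest locally convex topology. On $F^{\rm nr}$ and $\overline K$, viewed over $F$, it is the inductive limit topology. A complex with the fine topology is homotopy equivalent to its cohomology.

Suppose that the colimit of an ind-Fréchet complex has finite-dimensional total cohomology $H$. Lift $H$ to some $V_m$ and apply Lemma 2.1(a) to the cones. This shows that the natural map
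$$(\varinjlim V_m)_{\rm fine}\simeq\operatorname{hocolim}(V_m)_{\rm fine}\longrightarrow\operatorname{hocolim}V_m\tag{2.2}$$
is a strict quasi-isomorphism.

A smooth dagger affinoid $X$ has a *presentation* $\{X_h\}$: a decreasing sequence of smooth affinoid strict neighborhoods of $\widehat X$ with $\mathcal O(X)=\varinjlim\mathcal O(X_h)$. It is functorial as a pro-object [Ve, Prop. A.22].

**Lemma 2.3.** *The map $\operatorname{hocolim}_h\Omega^j(X_h)\to\Omega^j(X)$ is a strict quasi-isomorphism.*

*Proof.* We may take $X$ connected. By Noether normalization, $\Omega^j(X)$ is finite projective over the functions on a dagger polydisc. So it suffices to treat the spaces $V_h$ of functions on polydiscs of radii $\rho_h\downarrow1$. We must show that $(x_h)\mapsto(y_h)=(x_h-x_{h-1})$ is a topological embedding of $\bigoplus V_h$ in itself.

Suppose $|y_h|_{\rho_h}\le e_h\le1$, with $e_h$ decreasing. Then $x_{h-1}=\sum_{i<h}y_i=-\sum_{i\ge h}y_i$ satisfies $|x_{h-1}|_{\rho_{h-1}}\le1$ and $|x_{h-1}|_1\le e_h$. The three circles inequality gives $|x_h|_{\rho_h}\le e_h^{c_h}$, where $c_h>0$ depends only on the radii. ∎

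### 2.2. Period sheaves

For an interval $I\subset(0,\infty)$, let $\mathbb B_I$ be the completion of $\mathbb A_{\inf}[1/p,1/[p^\flat]]$ for the norms
$$\Big|\sum p^n[x_n]\Big|_s=\sup_n|p|^n|x_n|^s,\qquad s\in I.$$
Put $\mathbb B=\mathbb B_{(0,\infty)}$, and write $B_I$ for the value of $\mathbb B_I$ on $C$. Frobenius is an isomorphism $\mathbb B_{pI}\to\mathbb B_I$.

Let $\mathbf n(I)=\{n\in\mathbf Z:p^n\in I\}$. For $n\in\mathbf n(I)$, composing $\varphi^n$ with completion along $\ker\theta$ gives $\iota_n:\mathbb B_I\to\mathbb B^+_{\rm dR}$. On a smooth variety over $K$, let $\mathbb{DR}=\mathcal O\mathbb B^+_{\rm dR}\otimes\Omega^\bullet$ be Scholze's filtered de Rham complex.

We use three facts, in which $r\ge0$.

**(P1)** On an affinoid perfectoid $S$ over $C$, the sheaves $\widehat{\mathcal O}$, $\mathbb B_I$, $\mathbb B^+_{\rm dR}$ and the terms of $F^r\mathbb{DR}$ are acyclic, and their sections are Fréchet spaces. The maps $\theta\iota_n$ identify $\mathbb B_I(S)/t$ with $\widehat{\mathcal O}(S)^{\mathbf n(I)}$. The complex $F^r\mathbb{DR}$ resolves $t^r\mathbb B^+_{\rm dR}$. See [Sch, §6], [FS, §II.2] and [Bo1, §4].

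**(P2)** The universal pro-finite étale cover of a connected affinoid is affinoid perfectoid and has no higher $\mathbf F_p$-cohomology [Sch, Prop. 4.8, Th. 4.9 and their proofs]. If $S$ is the product of such a cover with a profinite set, then $\varphi-p^r$ is surjective on $\mathbb B(S)$, and
$$0\to\mathbf Q_p(r)(S)\to\mathbb B(S)^{\varphi=p^r}\to\mathbb B^+_{\rm dR}(S)/t^r\to0$$
is exact. For $r=0$ this follows from [FS, Prop. II.2.5]. The general case then follows from $\mathbb B/t^r=(\mathbb B^+_{\rm dR}/t^r)^{\mathbf Z}$ and the snake lemma.

**(P3)** If $U$ is a smooth affinoid over $K$, then $R\Gamma_{\text{proét}}(U,\widehat{\mathcal O}(j))=0$ for $j<0$, and
$$(1,\log\chi):F^r\Omega^\bullet(U)\oplus F^r\Omega^\bullet(U)[-1]\to R\Gamma_{\text{proét}}(U,F^r\mathbb{DR})$$
is a quasi-isomorphism. On graded pieces this is [Sch, Cor. 6.13, Prop. 6.16], and the filtrations are complete.

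We will use strictly functorial complexes. For an affinoid $U=\operatorname{Sp}A$, consider the set of faithfully flat étale $A$-algebra structures on images of idempotent matrices over $A$. The fiber product over $U$ of all the corresponding covers is a pro-finite étale cover $\widetilde U\to U$, functorial in $U$. Over each component of $U$, the fiber powers of $\widetilde U$ are spaces $S$ as in (P2).

Let $\check{\mathcal C}(U,-)$ be the Čech complex of this cover. For all the sheaves above it is a Fréchet complex computing pro-étale cohomology. In particular, $\check{\mathcal C}(U,\mathbf Q_p(r))$ is $R\Gamma_{\text{proét}}(U,\mathbf Q_p(r))$ with its usual Banach topology. We fix a cocycle on $\operatorname{Sp}K$ representing $\log\chi$ and pull it back to every $U$ over $K$.

Finally, put $\mathbb B_{I,\log}=\mathbb B_I[u]$ with $u=\log[p^\flat]$. Replacing $p^\flat$ by $\epsilon^cp^\flat$ adds $ct$ to $u$. Set $\varphi(u)=pu$ and $N=-d/du$. Let $\ell$ be an indeterminate, and let $\log_\ell$ be the branch of the logarithm with $\log_\ell p=\ell$. We extend $\iota_n$ to $\mathbb B_{I,\log}\to\mathbb B^+_{\rm dR}[\ell]$ by
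$$\iota_n(u)=p^n\big(\log([p^\flat]/p)+\ell\big).$$

## 3. Rigid analytic Hyodo–Kato and syntomic cohomologies

In this section $U$ is a smooth rigid affinoid over $K$. We define its Hyodo–Kato complex, prove Theorem 1.2 for $U$, and treat the case of a point.

### 3.1. Definition

For an open interval $I$, put
$$\mathcal H_I(U)=\Big[\check{\mathcal C}(U,\mathbb B_{I,\log})\oplus\Omega^\bullet(U)^{\mathbf n(I)}[\ell]\xrightarrow{(\iota_n)-{\rm can}}\check{\mathcal C}(U,\mathbb{DR})^{\mathbf n(I)}[\ell]\Big],\tag{3.1}$$
and let $\mathcal H=\mathcal H_{(0,\infty)}$. This is a homotopy fiber product of dg $F$-algebras, where $F$ acts on the $n$-th factors through $\sigma^n$. It is therefore a dg $F$-algebra. If $U$ is defined over $E$, the same complex is a dg $F_E$-algebra.

The derivation $N$ acts on the $n$-th factors by $-p^{-n}d/d\ell$. It is locally nilpotent and termwise split surjective. Its kernel is the Fréchet complex obtained by deleting $u$ and $\ell$ from (3.1). Frobenius acts on sequences by $(x_n)\mapsto(x_{n+1})$. It is a $\sigma$-semilinear automorphism of $\mathcal H(U)$, and $N\varphi=p\varphi N$.

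Projecting to the factor $\Omega^\bullet(U)[\ell]$ of index $0$ and setting $\ell=0$ defines
$$\iota_{\rm HK}:\mathcal H(U)\to\Omega^\bullet(U).$$
The complex of vector spaces underlying $\mathcal H$ satisfies étale descent on affinoids, because each of its three constituents does.

### 3.2. The period morphism

Put $R\Gamma_{\rm syn}(U,\mathbf Q_p(r))=\big[[\mathcal H(U)]^{N=0,\varphi=p^r}\xrightarrow{\iota_{\rm HK}}\Omega^\bullet(U)/F^r\big]$.

**Proposition 3.2.** *For $r\ge0$ there is a natural distinguished triangle of locally convex complexes*
$$R\Gamma_{\rm syn}(U,\mathbf Q_p(r))\xrightarrow{\alpha_r}R\Gamma_{\text{proét}}(U,\mathbf Q_p(r))\to F^r\Omega^\bullet(U)[-1].$$

*Proof.* We may replace $[\mathcal H(U)]^{N=0}$ by the Fréchet complex $\mathcal H(U)^{N=0}$. On its terms $\varphi-p^r$ is surjective, by (P2), so the homotopy eigenspace is again the kernel. A sequence with $x_{n+1}=p^rx_n$ is determined by $x_0$. Hence
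$$R\Gamma_{\rm syn}(U,\mathbf Q_p(r))\simeq\big[\check{\mathcal C}(U,\mathbb B^{\varphi=p^r})\oplus F^r\Omega^\bullet(U)\to\check{\mathcal C}(U,\mathbb{DR})\big].$$
On the other hand, (P1) and (P2) give
$$R\Gamma_{\text{proét}}(U,\mathbf Q_p(r))\simeq\big[\check{\mathcal C}(U,\mathbb B^{\varphi=p^r})\oplus\check{\mathcal C}(U,F^r\mathbb{DR})\to\check{\mathcal C}(U,\mathbb{DR})\big].$$
Let $\alpha_r$ be induced by $F^r\Omega^\bullet(U)\to\check{\mathcal C}(U,F^r\mathbb{DR})$. Its cone is $F^r\Omega^\bullet(U)[-1]$, by (P3). All these complexes are Fréchet, so all the quasi-isomorphisms are strict. ∎

### 3.3. The case of a point

Let $K_m=K(\zeta_{p^m})$, $K_\infty=\bigcup K_m$, $\Gamma=\operatorname{Gal}(K_\infty/K)$ and $F'=K_\infty\cap F^{\rm nr}$. We recall cyclotomic decompletion ([Co, §§7–10]; see also [Be1] and [Be2, §1]). There is $s_0\in(0,1/2)$ such that, for every interval $I\subset(0,s_0)$, the ring $B_I^{\mathcal G_{K_\infty}}$ has a closed $\Gamma$-stable subring $\Lambda_I$ with the following properties.

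- It is the ring of analytic functions on an annulus over $F'$, with Gauss norms $|\cdot|_s$, $s\in I$. The element $\mu\in\Lambda_I^\times$ defines a finite étale map onto an annulus.
- The maps $\theta\iota_n$ identify $\Lambda_I/t$ with $\prod_{n\in\mathbf n(I)}K_{-n}$.
- Inflation $H^*(\Gamma,\Lambda_I)\to H^*(\mathcal G_K,B_I)$ is bijective. (The Tate–Sen estimates behind this hold for each norm $|\cdot|_s$, so $I$ need not be closed.)

The Galois cohomology of $B$ is studied in [CGN, §3]. We need the following variant, which we prove by Berger's method [Be1].

**Proposition 3.3.** *For a bounded open interval $I$, the map $F\to\mathcal H_I(\operatorname{Sp}K)$ is a quasi-isomorphism.*

*Proof.* Using Frobenius, we may assume $\overline I\subset(0,s_0)$. Then $|\mu/[\epsilon-1]-1|_s<1$ on $I$, so $\log\mu\in B_{I,\log}$ is defined and generates $B_{I,\log}$ over $B_I$. The ring $\Lambda=\Lambda_I[\log\mu]$ is $\Gamma$-stable. Filtering by degree, we get
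$$H^*(\Gamma,\Lambda)=H^*(\mathcal G_K,B_{I,\log}),\qquad\Lambda/t=\textstyle\prod_{n\in\mathbf n(I)}K_{-n}[\ell].$$

The annulus is open and $d\mu/\mu$ has nonzero residue. Integration by parts therefore shows that $\partial=(1+\mu)\,d/d\mu$ is surjective on $\Lambda$, with kernel $F'$.

Extend the Gauss norms to $\Lambda$ by giving $\log\mu$ norm $1$. For $\gamma\ne1$ close to $1$, the operator $\gamma-1$ has norm at most $|p|^2$ for all of them. So it differs from $\log\gamma=\log\chi(\gamma)\,t\partial$ by an invertible power series in $\gamma-1$. Its kernel is thus $F'$ and its cokernel is $\Lambda/t$.

Take invariants under the finite group $\Gamma/\gamma^{\mathbf Z_p}$. We find that $H^0(\mathcal G_K,B_{I,\log})=F$, that $H^i=0$ for $i\ge2$, and that the maps $\theta\iota_n$ identify $H^1$ with $(K\log\chi)^{\mathbf n(I)}[\ell]$. By (P3), the cone of $K\to\mathcal C(\mathcal G_K,B^+_{\rm dR})$ has a single cohomology group, which $\theta$ identifies with $H^1(\mathcal G_K,C)=K\log\chi$. The two groups in degree $1$ cancel in (3.1). ∎

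## 4. The Hyodo–Kato isomorphism

Put $z=T_0\cdots T_d$. A *chart* over $K$ is the generic fiber of an affine formal scheme $\operatorname{Spf}R$ that is étale over $\mathcal O_K\langle T_0,\dots,T_d\rangle/(z-\varpi)$, for some $\varpi\in K$ with $0<|\varpi|<1$. Charts are stable under finite extension of $K$. The goal of this section is the following theorem.

**Theorem 4.1.** *For a chart $U$, the map $\iota_{\rm HK}:\mathcal H(U)\otimes_FK\to\Omega^\bullet(U)$ is a quasi-isomorphism.*

We compare both sides with an explicit complex $\mathcal K$, of the kind used by Kim–Hain [KH] and Ertl–Yamada [EY].

### 4.1. Some de Rham computations

Lift $R\otimes k$ to an étale $W[T_0,\dots,T_d]$-algebra, and let $P$ be its $(p,z)$-adic completion. By uniqueness of étale liftings, $R=P\otimes_{W[[z]],\,z\mapsto\varpi}\mathcal O_K$. The ring $P$ carries the derivations $\partial_i=T_i\,\partial/\partial T_i$ and the Frobenius lift with $\varphi(T_i)=T_i^p$. Étaleness gives, for every $m$,
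$$P=\bigoplus_{0\le a_0,\dots,a_d<p^m}T^a\varphi^m(P).\tag{4.2}$$

Let $\overline P=P/z$. Lifting a $k$-basis of $P/(p,z)$ identifies the $W[[z]]$-module $P$ with $\overline P[[z]]$. Let $\mathcal P$ be the completion of $P[1/p]$ for the norms $|\sum a_nz^n|_\rho=\sup|a_n|\rho^n$, $\rho<1$.

Let $\omega^\bullet$ be the Koszul complex of $\partial_0,\dots,\partial_d$ on $\mathcal P$, that is, its logarithmic de Rham complex. Define
$$\mathcal K=\omega^\bullet[\lambda],\qquad d\lambda=dz/z,\qquad\varphi(\lambda)=p\lambda,\qquad N=-v_p(\varpi)\,\partial_\lambda.$$

Let $A$ be a Fréchet $F$-algebra and let $x\in A$ have norm $<1$ for all its defining norms. Put $P_x=P\widehat\otimes_{W[[z]],\,z\mapsto x}A\cong\overline P\widehat\otimes A$. Let $M_x$ be the Koszul complex on $P_x$ of the operators $\delta_i=\partial_i-\partial_0$, $1\le i\le d$. Thus $M_\varpi=\Omega^\bullet(U)$ for $A=K$, while $M_0$, for $A=F$, is a bounded Banach complex. Sending $z$ to $x$, and $\lambda$ and $dz/z$ to $0$, defines a map $\mathcal K\widehat\otimes_FA\to M_x$.

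The next lemma is a form of Dwork's trick.

**Lemma 4.3.** (a) *The map $\mathcal K\to M_0$ is a homotopy equivalence, by continuous maps that raise the degree in $\lambda$ by a bounded amount.*

(b) *There is $\eta\in(0,1)$ such that $\mathcal K\widehat\otimes_FA\to M_x$ is an $A$-linear homotopy equivalence whenever all the norms of $x$ are at most $\eta$.*

*Proof.* (i) *The complex $z\mathcal K$ is contractible.* Let $Q_m$ be the sum of the modules $T^{p^ma}\varphi^{m+1}(P)$ with $a\ne0$ and $0\le a_i<p$. Then $P=Q_0\oplus\dots\oplus Q_{m-1}\oplus\varphi^m(P)$.

On a summand of $Q_m$ with $a_i\ne0$, identified with $P$, the operator $\partial_i$ becomes $p^m(a_i+p\partial_i)$. This is $p^m$ times an automorphism. Inverting it gives a contraction $h_m$ of the Koszul complex of $Q_m[1/p]$, which we extend by zero on the other summands.

Multiplication by $z$ shifts the indices in (4.2), and $P/z^n$ has no $p$-torsion. So the projectors and $p^mh_m$ preserve every $z^nP$. Moreover $zP\cap\varphi^m(P)\subset z^{p^m}P$. Hence, on coefficients,
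$$h_m(z^nP)\subset p^{-m}z^{\max(n,p^m)}P\qquad(n\ge1).$$
It follows that $|h_mf|_\rho\le|p|^{-m}\rho^{p^m/2}|f|_{\sqrt\rho}$ on $z\omega^\bullet$. For the same reason, the projectors onto $\varphi^m(P)$ tend to zero there. So $h=\sum h_m$ converges and contracts $z\omega^\bullet$.

On $z\mathcal K$, the chain map $dh+hd$ is the identity plus an operator lowering the degree in $\lambda$. It is therefore invertible, and $z\mathcal K$ is contractible.

(ii) *The kernel of $\mathcal K/z\to M_0$ is contractible.* This kernel is
$$\big[\lambda M_0[\lambda]\xrightarrow{\partial_\lambda+\partial_0}M_0[\lambda]\big].$$
Here $\partial_\lambda$ is an isomorphism, so it suffices to show that $\partial_0$ is nilpotent up to homotopy on $M_0$. All the $\partial_i$ are homotopic on $M_0$. Their product vanishes, since $\partial_0\cdots\partial_d(P)\subset zP$. This proves (a).

(iii) *Proof of (b).* The map $\mathcal K\to M_0$ is termwise split surjective with contractible kernel, so it has a section that is a chain map. In each degree the composite $M_0\widehat\otimes A\to\mathcal K\widehat\otimes A\to M_x$ has the form $1+\sum_{n\ge1}g_nx^n$. The operators $g_n$ do not depend on $A$ or $x$, and $\|g_n\|\rho^n$ is bounded for each $\rho<1$. For small $\eta$, this composite is therefore an isomorphism of complexes. ∎

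By Lemmas 4.3(a) and 2.1(b), the functor $\mathcal K\widehat\otimes_F-$ preserves quasi-isomorphisms of ind-Fréchet complexes.

### 4.2. Passage to period sheaves

Choose $\varpi^\flat\in C^\flat$ and put $x=[\varpi^\flat]$. Choose $c\ge1$ such that $|x|_s\le\eta$ and $|\mu|_s\le|p|^4$ for $s>c$. Fix a bounded open interval $I\subset(c,\infty)$. In $B_I$ we then have $[\epsilon]=e^t$, and $t/\mu$ is a unit of norm $1$.

(i) *The tower.* Let $U_\infty\to U_C$ be obtained by extracting all $p$-power roots of $T_1,\dots,T_d$, and define $T_0^\flat$ by $\prod T_i^\flat=\varpi^\flat$. This is a Galois cover of $U$ with group $G=\Delta\rtimes\mathcal G_K$, where $\Delta=\mathbf Z_p(1)^d$. The generator $\gamma_i$ of $\Delta$ multiplies $T_i^\flat$ by $\epsilon$ and $T_0^\flat$ by $\epsilon^{-1}$.

By [ČK, §3], $U_\infty$ is affinoid perfectoid, and $\mathbb A_{\inf}(U_\infty)$ is the completion of
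$$P\otimes_{W[T]}A_{\inf}[T_0^{1/p^\infty},\dots,T_d^{1/p^\infty}]/(z^{1/p^m}-x^{1/p^m})_{m\ge0},\qquad T_i=[T_i^\flat].$$
After multiplication by $x$, every fractional monomial belongs to $A_{\inf}[T_0,\dots,T_d]\cdot T_1^{a_1}\cdots T_d^{a_d}$ for a unique $a\in[0,1)^d$. As $x$ is a unit of $B_I$, we obtain
$$\mathbb B_I(U_\infty)=\widehat{\bigoplus}_{a\in(\mathbf Z[1/p]\cap[0,1))^d}P_x\,[T^\flat]^a.\tag{4.4}$$

(ii) *The comparison map.* We use a Poincaré lemma, as in [CN1]. Write $A\{w\}$ for the power series over $A$ that converge on the open polydisc $|w_i|<|p|$. Let $\mathbb D$ be the de Rham complex in $w$ of $\mathbb B_I(U_\infty)\{w_0,\dots,w_d\}$. If $g\in G$ multiplies $T_i^\flat$ by $\epsilon^{c_i}$, put $gw_i=w_i-c_it$. Then $\mathbb D[u]$ is a $G$-equivariant resolution of $\mathbb B_{I,\log}(U_\infty)$.

By (P1), $\mathcal H_I(U)$ is thus quasi-isomorphic to
$$\mathcal H'_I=\big[\mathcal C(G,\mathbb D[u])\oplus\Omega^\bullet(U)^{\mathbf n(I)}[\ell]\to\mathcal C(G,\mathbb{DR}(U_\infty))^{\mathbf n(I)}[\ell]\big],$$
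where we set $\iota_n(w_i)=p^n\log(T_i/[T_i^\flat])\in F^1\mathcal O\mathbb B^+_{\rm dR}$. This identification respects the projections to $\Omega^\bullet(U)[\ell]$ and restriction to smaller intervals.

By étaleness, $P\to R\to\widehat{\mathcal O}^+(U_\infty)$ lifts uniquely to a map
$$P\to\mathbb A_{\inf}(U_\infty)[[v_0,\dots,v_d]],\qquad T_i\mapsto[T_i^\flat](1+v_i).$$
Substitute $1+v_i=e^{w_i}$. The image of $P$ is then bounded and that of $z$ has norms $<1$, so we get a map of dg algebras
$$\beta:\mathcal K\to\mathbb D[u],\qquad dT_i/T_i\mapsto dw_i,\qquad\lambda\mapsto\log[\varpi^\flat]+\textstyle\sum_iw_i.$$
Its image is fixed by $G$, by uniqueness of the lift.

For $n\in\mathbf n(I)$, let $\beta_n:\mathcal K\to\Omega^\bullet(U)[\ell]$ be $\varphi^n$ followed by $z\mapsto\varpi$, $\lambda\mapsto\log_\ell\varpi$. Then $\iota_n\beta={\rm can}\circ\beta_n$. Indeed, both maps send $T_i$ to $T_i^{p^n}$ and $\lambda$ to $p^n\log_\ell\varpi$, and on $P$ they agree modulo $F^1$, which suffices by étaleness. So $\beta$ and the $\beta_n$ define an $N$-equivariant map $\mathcal K\to\mathcal H'_I$.

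**Proposition 4.5.** *The map $\mathcal K\to\mathcal H'_I$ is a quasi-isomorphism.*

*Proof.* Compute $\mathcal H_I(\operatorname{Sp}K)$ with cochains of $\mathcal G_K$. By Proposition 3.3, it suffices to show that the product map $\mathcal K\widehat\otimes_F\mathcal H_I(\operatorname{Sp}K)\to\mathcal H'_I$ is a quasi-isomorphism. We check this on the three constituents.

We will twice remove a logarithm by the following observation. Let $V$ be a complex of $\mathbf Q[y]$-modules with a locally nilpotent endomorphism $N$ such that $Ny-yN\in\mathbf Q^\times$. Taylor's formula gives $V=V^{N=0}[y]$. So a map of such complexes is a quasi-isomorphism if and only if it is one modulo $y$.

(i) *The de Rham terms.* We claim that
$$\beta_n:\mathcal K\otimes_{F,\sigma^n}K[\ell]\to\Omega^\bullet(U)[\ell]\tag{4.6}$$
is a quasi-isomorphism. Modulo $y=\log_\ell\varpi$ it is the composite
$$\mathcal K\otimes_{F,\sigma^n}K\to M_{\varpi^{p^n}}\xrightarrow{\varphi^n}M_\varpi.$$
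The first map is a quasi-isomorphism by Lemma 4.3(b), as $|\varpi^{p^n}|=|x|_{p^n}\le\eta$. For the second, (4.2) gives
$$\mathcal O(U)=\bigoplus_{0\le a_1,\dots,a_d<p^n}T_1^{a_1}\cdots T_d^{a_d}\,\varphi^n(P_{\varpi^{p^n}}).$$
The map $\varphi^n$ is an isomorphism onto the subcomplex $a=0$. The other subcomplexes are acyclic, because $\delta_i$ acts as $a_i+p^n\delta_i$, which is invertible if $a_i\ne0$. This proves the claim.

By (P3) for $U$ and for $\operatorname{Sp}K$, the map on each $\mathbb{DR}$ term is the sum of (4.6) and its shift. So it is a quasi-isomorphism too.

(ii) *Reductions for the first term.* It remains to treat
$$\mathcal K\widehat\otimes\,\mathcal C(\mathcal G_K,B_{I,\log})\to\mathcal C(G,\mathbb D[u]).$$
Inverting $t$ in the coefficients changes neither side. Indeed, for $j>0$ the quotient $t^{-j}\mathbb B_I/t^{1-j}\mathbb B_I$ is a finite sum of copies of $\widehat{\mathcal O}(-j)$, which has no cohomology on $U$ or $\operatorname{Sp}K$, by (P3).

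We have $\mathcal C(G,-)\simeq\mathcal C(\mathcal G_K,\mathcal C(\Delta,-))$, and $\mathcal C(\mathcal G_K,-)$ preserves quasi-isomorphisms by Lemma 2.1(b). So it suffices to show that
$$\mathcal K\widehat\otimes B_{I,\log}\to\mathcal C(\Delta,\mathbb D[u])$$
is a quasi-isomorphism after inverting $t$. The group $\mathcal G_K$ no longer appears.

Reduce modulo $y=\log[\varpi^\flat]$. Then replace $\mathbb D$ by the de Rham complex $\mathbb D'$ of the hyperplane $\sum w_i=0$, with coordinates $w_1,\dots,w_d$. This is still a $\Delta$-equivariant resolution of $\mathbb B_I(U_\infty)$. Our map becomes
$$\mathcal K\widehat\otimes B_I\to M_x\to\mathcal C(\Delta,\mathbb D'),$$
and the first arrow is a quasi-isomorphism by Lemma 4.3(b). For the second arrow, we compute $\Delta$-cohomology by the Koszul complex of the $\gamma_i-1$ and decompose it according to (4.4).

(iii) *The summand $a=0$.* By Taylor's formula, $\beta:P_x\to P_x\{w\}$ is the restriction of the automorphism $\Theta=\exp(\sum w_i\delta_i)$ of $P_x\{w\}$. The image of $\beta$ is $\Delta$-invariant. Hence $\gamma_i$ acts on the coefficient ring $P_x$ as $\exp(t\delta_i)$, and $\Theta^{-1}\gamma_i\Theta$ is the $P_x$-linear translation $\exp(-t\,\partial/\partial w_i)$.

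On polydiscs of radius at least $|p|^2$ we have $\|t\,\partial/\partial w_i\|\le|p|^2$. So $\Theta^{-1}(\gamma_i-1)\Theta$ is $t\,\partial/\partial w_i$ times an invertible power series in that operator. After inverting $t$, the Poincaré lemma shows that $\beta$ is a quasi-isomorphism from $P_x$ to the Koszul complex of $P_x\{w\}$. Applying this in each degree of $M_x$, we see that $M_x[1/t]$ computes the summand $a=0$.

(iv) *The summands $a\ne0$.* It remains to show that $t$ kills their cohomology. We follow [BMS, §9]. By the Poincaré lemma we may return from $\mathbb D'$ to $\mathbb B_I(U_\infty)$.

Suppose $a_i\ne0$. On $P_x[T^\flat]^a\cong P_x$, the element $\gamma_i$ acts as $[\epsilon]^{a_i}(1+\mu q)$, where $q=(\exp(t\delta_i)-1)/\mu$ has norm at most $1$. The element $b=\mu/([\epsilon]^{a_i}-1)$ lies in $\ker\theta=(p-[p^\flat])A_{\inf}$, so $|b|_s\le|p|$ on $I$. We have
$$b(\gamma_i-1)=\mu\,(1+b[\epsilon]^{a_i}q).$$
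The last factor is invertible and commutes with $\Delta$. So $\mu$ is null-homotopic on each of these Koszul complexes, by a homotopy of norm at most $1$. It is therefore null-homotopic on their completed sum. ∎

### 4.3. Proof of Theorem 4.1 and globalization

Let $I\subset J$ be bounded open intervals. A power of Frobenius moves both into $(c,\infty)$, so Proposition 4.5 shows that $\mathcal H_J(U)\to\mathcal H_I(U)$ is a quasi-isomorphism. The same then holds for the kernels of $N$.

The complex $\mathcal H(U)^{N=0}$ is the limit of the Fréchet complexes $\mathcal H_J(U)^{N=0}$, and the transition maps have dense image. By the Mittag-Leffler theorem, $\mathcal H(U)^{N=0}\to\mathcal H_I(U)^{N=0}$ is a quasi-isomorphism. So $N$ is bijective on the cohomology of the cone of $\mathcal H(U)\to\mathcal H_I(U)$. Since $N$ is also locally nilpotent, this cone is acyclic.

Thus $\mathcal H(U)\simeq\mathcal K$. Take $I\subset(c,\infty)$ containing some $p^n$. Then $\iota_{\rm HK}\circ\varphi^n$ corresponds to $\beta_n$ modulo $\ell$. By (4.6), it induces a quasi-isomorphism $\mathcal H(U)\otimes_{F,\sigma^n}K\to\Omega^\bullet(U)$. As $\varphi$ is an automorphism of $\mathcal H(U)$, Theorem 4.1 follows. ∎

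**Corollary 4.7.** *For every smooth affinoid $U$ over $K$, the map*
$$\iota_{\rm HK}:\varinjlim_E\mathcal H(U_E)\otimes_{F_E}E\to\varinjlim_E\Omega^\bullet(U_E)$$
*is a quasi-isomorphism.*

*Proof.* By [Ha, Th. 1.4] or [Te, Cor. 3.3.2], $U$ has an étale covering by generic fibers of affine formal schemes étale over $\mathcal O_E\langle T_0,\dots,T_d\rangle/(T_0\cdots T_m-\varpi)$, for suitable $E$ and $0<|\varpi|<1$. After shrinking and translating, $T_{m+1},\dots,T_d$ are units. Dividing $T_0$ by their product, we see that $U$ is covered by charts over finite extensions of $K$.

Let $Z(U)$ be the cone of our map. It lies in degrees $\ge-1$ and satisfies étale descent. By Theorem 4.1 it is acyclic on charts over finite extensions. Suppose that $H^iZ$ vanishes on all smooth affinoids for $i<q$. Then $H^qZ(U)$ injects into $H^qZ(U')$ for any covering $U'\to U$, so it vanishes too. ∎

*Remark 4.8.* Extend $\varphi$ to the complexes $\mathbb D$ by $w_i\mapsto pw_i$. Then $\beta$ commutes with Frobenius, so the isomorphism $H^i\mathcal H(U)\cong H^i(\mathcal K)\cong H^i(M_0)$ does too. It carries $N$ to $v_p(\varpi)\partial_0$. If $\varpi$ is a uniformizer, $M_0$ is the usual complex computing the rational log-crystalline cohomology of the special fiber, and $\partial_0$ is its usual monodromy up to normalization.

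## 5. Dagger varieties

We now prove Theorems 1.1 and 1.2. We use that a smooth dagger affinoid has finite-dimensional de Rham cohomology, over $E$ by [GK2] and over $C$ by [Ve, §5].

### 5.1. Pro-étale cohomology

(i) *Local definition.* For a smooth dagger affinoid $X$ over $L$, put, as in [CN2],
$$R\Gamma_{\text{proét}}(X,\mathbf Q_p(r))=\operatorname{hocolim}_hR\Gamma_{\text{proét}}(X_h,\mathbf Q_p(r)).$$

This satisfies étale descent. Indeed, represent an affinoid étale covering $Y\to X$ by étale maps $Y_h\to X_h$. Étale maps of Berkovich spaces are open and $Y$ lies in the interior of $Y_h$, so the image of $Y_h$ contains some $X_{h'}$. The Čech nerves of the coverings $Y_h\times_{X_h}X_{h'}\to X_{h'}$ present the nerve of $Y\to X$. Descent for each of them is strict, by the open mapping theorem. Finally, telescopes commute with totalizations of complexes in nonnegative degrees.

(ii) *Globalization.* We extend any functor $\mathcal F$ on smooth dagger affinoids by
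$$\mathcal F(X)=\operatorname{holim}_{V\to X}\mathcal F(V),\tag{5.1}$$
where $V$ runs through the smooth dagger affinoids over $X$. This preserves lower bounds, dg algebra structures, natural distinguished triangles and natural strict quasi-isomorphisms. If $\mathcal F$ satisfies descent, any admissible affinoid covering computes $\mathcal F(X)$. In particular, $F^r\Omega^\bullet$ extends to $F^rR\Gamma_{\rm dR}$. It is therefore enough to prove parts (2)–(4) and Theorem 1.2 functorially for affinoids.

(iii) *Partially proper varieties.* Such an $X$ has admissible affinoid coverings $\{V_j\}$ and $\{V'_j\}$ with $V_j\Subset V'_j$ [GK1, §2]. The same relation holds for their finite intersections. For $\mathcal F=R\Gamma_{\text{proét}}(-,\mathbf Q_p(r))$ we get maps of Čech complexes
$$\mathcal F(V'_\bullet)\to\mathcal F(\widehat V'_\bullet)\to\mathcal F(V_\bullet)\to\mathcal F(\widehat V_\bullet).$$
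Both composites of two consecutive arrows are strict quasi-isomorphisms, by descent. Hence so are all three arrows. This proves part (1).

### 5.2. Arithmetic Hyodo–Kato and syntomic cohomologies

For a smooth dagger affinoid $X$ over $K$, put
$$R\Gamma_{\rm HK}(X)=\varinjlim_h\mathcal H(X_h),$$
with the fine topology over $F$. It is a dg $F$-algebra with operators $\varphi$ and $N$ and a map $\iota_{\rm HK}$ to $\Omega^\bullet(X)$. It satisfies étale descent, by the argument of §5.1(i). This gives part (3) for $L=K$. We define $R\Gamma_{\rm syn}(X,\mathbf Q_p(r))$ by the triangle in part (4).

Put $D^i=\varinjlim_EH^i_{\rm HK}(X_E)$. Corollary 4.7 gives $D^i\otimes_{F^{\rm nr}}\overline K\cong H^i_{\rm dR}(X)\otimes_K\overline K$, and descent gives $H^i_{\rm HK}(X)=(D^i)^{\mathcal G_K}$. So $\dim_FH^i_{\rm HK}(X)\le\dim_KH^i_{\rm dR}(X)$.

By (2.2), $R\Gamma_{\rm HK}(X)$ is therefore strictly quasi-isomorphic to $\operatorname{hocolim}_h\mathcal H(X_h)$, compatibly with $\varphi$, $N$ and $\iota_{\rm HK}$. Together with Lemma 2.3, this shows that the homotopy colimit of the triangles of Proposition 3.2 for the $X_h$ is the triangle of Theorem 1.2. Its third term lies in degrees $\ge r+1$. This proves Theorem 1.2 and part (4).

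### 5.3. Geometric Hyodo–Kato cohomology

Let $X$ be a smooth dagger affinoid over $C$. We use all embeddings in affine spaces at once, as in [BMS, §13]. The construction was suggested by the identification, in [ABLRS], of the analytic de Rham stack of $\mathbf C_p$ with the spectrum of $\overline{\mathbf Q}_p$.

A *tube* for $X$ is a triple $(E,\Sigma,V)$ such that:

- $\Sigma\subset\mathcal O(X)$ is a finite set, which defines a map $X\to\mathbf A^\Sigma_C$;
- $V\subset\mathbf A^\Sigma_E$ is a dagger affinoid domain defined by finitely many polynomial inequalities $|f|\le1$;
- $V_C$ contains the image of $X$.

Say that $(E,\Sigma,V)\le(E',\Sigma',V')$ if $E\subset E'$, $\Sigma\subset\Sigma'$ and the projection maps $V'$ into $V$. Intersecting preimages shows that tubes form a directed set. Put
$$R\Gamma_{{\rm rig},\overline K}(X)=\varinjlim_{(E,\Sigma,V)}\Omega^\bullet(V),\qquad R\Gamma_{\rm HK}(X)=\varinjlim_{(E,\Sigma,V)}R\Gamma_{\rm HK}(V),$$
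with the fine topologies over $F$. These are dg algebras over $\overline K$ and $F^{\rm nr}$, and the second carries $\varphi$ and $N$.

Both are functorial in $X$. A morphism $f:X'\to X$ sends $(E,\Sigma,V)$ to $(E,f^*\Sigma,V')$, where $V'$ is the preimage of $V$ under the diagonal map $\mathbf A^{f^*\Sigma}\to\mathbf A^\Sigma$.

**Lemma 5.2.** *The map $\varinjlim\Omega^\bullet(V_C)\to\Omega^\bullet(X)$ is a quasi-isomorphism.*

*Proof.* It suffices to prove this for each fixed $\Sigma$ large enough to embed $X$ as a closed subvariety $\{f_1=\dots=f_m=0\}$ of a dagger polydisc.

In the Berkovich affine space, $X$ is compact. It has a basis of neighborhoods obtained by enlarging the polydisc slightly and imposing $|f_i|\le|p|^n$. Such a set is unchanged when the $f_i$ are replaced by sufficiently close polynomials over $\overline K$. So the colimit is the complex of germs of forms along $X$.

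Split the normal exact sequence of a small $X_h$. The map $(a,v)\mapsto a+v$ from the normal bundle to $\mathbf A^\Sigma_C$ is étale along the zero section and is the identity on it. It is thus a local isomorphism at each point of $X$ [Bk, Th. 3.4.1], and by compactness it identifies the two germs along $X$.

On the normal bundle, scaling the fibers and integrating gives a homotopy between the identity and restriction to the zero section. This homotopy divides terms of weight $n$ by $n$, so it preserves convergence of germs. ∎

For each tube, $H^*_{\rm dR}(V)$ is finite-dimensional. Lift it to some $\Omega^\bullet(V_h)$ and apply Lemma 2.1(b) to the cones, with $A=C$. This shows that $\Omega^\bullet(V)\otimes_EC\to\Omega^\bullet(V_C)$ is a quasi-isomorphism. Together with Lemma 5.2, we get a quasi-isomorphism
$$R\Gamma_{{\rm rig},\overline K}(X)\otimes_{\overline K}C\to\Omega^\bullet(X).\tag{5.3}$$

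By Corollary 4.7 over $E$, every cohomology class of the cone of $R\Gamma_{\rm HK}(V)\otimes_{F_E}E\to\Omega^\bullet(V)$ dies on some larger tube $(E',\Sigma,V_{E'})$. Hence
$$\iota_{\rm HK}:R\Gamma_{\rm HK}(X)\otimes_{F^{\rm nr}}\overline K\to R\Gamma_{{\rm rig},\overline K}(X)\tag{5.4}$$
is a quasi-isomorphism.

Both of our complexes are thus homotopy equivalent to finite-dimensional ones over their fields of scalars. So the completed tensor products in Theorem 1.1 are the ordinary ones, with the fine topology over $F$ in (5.4) and over $C$ in (5.3). The map (5.4) is strict because both sides are fine. The map (5.3) is strict by (2.2) and Lemma 2.3.

Now (5.3) is part (2), and (5.4) and its composite with (5.3) give part (3) for $L=C$. After globalizing by (5.1), the proof of Theorem 1.1 is complete. ∎

*Remark 5.5.* Let $X$ be a smooth dagger affinoid over $K$. The colimit of $R\Gamma_{\rm HK}(V)$ over the tubes for $X_C$ with $\Sigma\subset\mathcal O(X)$ maps both to $R\Gamma_{\rm HK}(X_C)$ and to $\varinjlim_ER\Gamma_{\rm HK}(X_E)$. By the arguments above, all three complexes compute $\Omega^\bullet(X_C)$ after tensoring with $C$, so both maps are quasi-isomorphisms. The arithmetic and geometric theories are therefore related by $H^i_{\rm HK}(X)=H^i_{\rm HK}(X_C)^{\mathcal G_K}$.
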